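\documentclass[12pt,tightenlines,eqsecnum,nofootinbib,amsmath,amssymb,aps,prd]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\epsilon}
\def\rs{\rho_{\rm sup}}
\def\HH{\mathsf{H}}
\def\KK{\mathsf{K}}
\def\RR{\mathsf{R}}
\def\G{\mathcal{G}}
\def\N{\mathcal{N}}
\def\I{\mathcal{I}}
\def\Z{\mathcal{Z}}
\def\U{\mathcal{U}}
\def\Op{{\rm Op}}

\begin{document}

\title{Quantum Fields on Loop Quantum Geometries:\\ Beyond the Test Field Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Predictions of Loop Quantum Cosmology (LQC) for the Cosmic Microwave Background (CMB) rest on replacing the quantum geometry by a single dressed metric. This step assumes that perturbations do not back react, that they stay unentangled with the geometry, and that certain moments of the scale factor are finite. We remove all three assumptions. Consider the coupled quantum dynamics of the geometry and of all modes in a fixed comoving band, in a cell of volume $V_o$. We prove that the measured power spectrum is distributed as in a classical ensemble of self-consistent LQC space-times, weighted by the Husimi measure of the initial geometry. One inequality covers every state of the geometry, and the back reaction may be of order one. The accuracy is $V_o^{-\gamma}$ for every $\gamma<1/2$, and this range is optimal. For wave packets with negligible back reaction we recover the standard LQC calculation, now with an error bound. For widely spread states, in general \emph{no} single metric reproduces the statistics of the spectrum.
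\end{abstract}

\maketitle

\section{Truncations and the infrared regulator}
\label{s1}

Many calculations in physics divide a system into a large part, which sets the stage, and a small part, which moves on it. Electrons move in the field of slow nuclei, and atoms respond to a laser beam without depleting it. Such a division is reliable when some parameter controls the error. It is also important to know what replaces it when the small part begins to matter.

In LQC the stage is a quantum Friedmann, Lema\^itre, Robertson, Walker (FLRW) geometry $\Psi_o$, and the small part is the state $\psi$ of the perturbations. The passage from the bounce to the CMB, reviewed by Ashtekar \cite{aa}, relies on the following result \cite{akl,aan}. If the perturbations are test fields, so that the state keeps the form $\Psi_o\otimes\psi$, then $\psi$ evolves as on a smooth dressed metric with scale factor
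\be \label{dressed}
\tilde a^4=\langle \hat H_o^{-1/2}\,\hat a^4\,\hat H_o^{-1/2}\rangle\big/\langle \hat H_o^{-1}\rangle ,
\ee
where $\hat H_o$ is the background Hamiltonian. The power suppression at large angular scales was obtained within this framework \cite{ag,tango}. (For the current status, see \cite{rev}.)

Three questions have since been raised about it. The first is whether (\ref{dressed}) exists. Kami\'nski showed that evolution produces tails which make the expected volume infinite \cite{wk}. Kami\'nski, Kolanowski and Lewandowski concluded that the dressed metric is ill-defined, and proposed a regularized version that assumes semi-classicality \cite{kkl}. Others have argued that the problem is harmless for sharply peaked states \cite{tango}, or is avoided on a suitable domain \cite{rev}. The second question concerns widely spread states. They have been studied using (\ref{dressed}) \cite{aag}, but superposed backgrounds are expected to become entangled with the perturbations \cite{bmp}. The third concerns back reaction. It has been approached through a product ansatz in the hybrid scheme \cite{hybrid}, through space adiabatic expansions \cite{st}, and by postulating coupled classical-quantum equations \cite{hs}. Recent phenomenology continues to assume an effective geometry and to neglect back reaction \cite{js}. We know of no derivation of the LQC spectrum from the coupled quantum dynamics that comes with an error bound.

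We will give one, and it addresses the three questions together. The control parameter is the comoving volume $V_o$ of the cell. This is an infrared regulator, which has to be sent to infinity if space is non-compact. The limit is not simply a classical one. The modes remain quantum, their number grows like $V_o$ so that their back reaction survives, and $\Psi_o$ may have relative dispersions of order one.

Several ingredients are borrowed. Rovelli and Wilson-Ewing observed that a large cell suppresses fluctuations in homogeneous LQC \cite{rwe}, and Hartle and Horowitz obtained semi-classical gravity formally from a large number of fields \cite{hh}. The moving frame used below is that of Hepp and Hagedorn \cite{hepp}. Counting and truncating excitations is a technique from the theory of Bose gases \cite{bose}. Classical mixtures also arise in quasi-classical limits of particle-field models \cite{cfo}. The new element is the theorem for LQC. There the volume is discrete, the constraint is not semi-bounded and may have many self-adjoint extensions, and evolution is generated by its square root.

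Section \ref{s2} introduces the quantum theory and the self-consistent geometries. Section \ref{s3} states and proves the main result and draws its consequences. Section \ref{s4} discusses what remains open.

\section{The bounce in presence of back reaction}
\label{s2}

\subsection{The coupled quantum theory}

Set $\hbar=1$ and let space be a flat torus of comoving volume $V_o=1/\eps$. The background variables are $z=(y,\eta)$, with $y=(\nu,\phi)$ and $\eta=(b,p_\phi)$. Here $\nu=a^3$, $\phi$ is the inflaton, and $\eta$ are the conjugate momenta per unit comoving volume, so that formally $\hat\eta=-i\eps\partial_y$. The area gap $\Delta_o$ fixes
\be
\rs=18\pi/(G^2\Delta_o^3),\qquad \lambda=(6\pi G/\rs)^{1/2},\qquad h=2\lambda\eps .
\ee
The variable $b$ is an angle of period $\pi/\lambda$, and the holonomy $e^{2i\lambda b}$ shifts $\nu$ by $h$. States $\Psi_o(\nu,\phi)$ live on the lattice $\nu=h,2h,\dots$, with $\|\Psi_o\|^2=h\sum_\nu\int d\phi\,|\Psi_o|^2$.

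The perturbations are $N$ real modes $(q_j,p_j)$ with bounded wave numbers $k_j$. We assume only that $\eps N$ is bounded, which allows \emph{all} the modes in a fixed band $k_{\rm min}\le k\le k_{\rm max}$. As in \cite{gls}, a massless scalar field $T$ is the clock. The Hamiltonian constraint, truncated at second order in the perturbations, is $-\eps^2\partial_T^2\Psi=\KK\Psi$, where $\KK=-2\eps\HH$ and
\begin{align}
\HH&=\frac1\eps\,\Op(g+\eps g_1)+\frac12\sum_j\big[p_j^2+\Op(w_j)\,q_j^2\big],\label{H}\\
g&=-\rs\nu^2\sin^2\lambda b+\tfrac12p_\phi^2+\nu^2W(\phi)-g_{\rm ct}(\nu),\qquad w_j=\nu^{4/3}(k_j^2+\mathfrak A_j).
\end{align}
Here $W$ is the inflaton potential and $g_{\rm ct}$ is an optional subtraction of vacuum energy. The potential $\mathfrak A_j(z)$ vanishes for tensor modes. Deleting the inflaton gives the model of \cite{akl,kkl} before any approximation is made, and everything below then holds with $(\phi,p_\phi)$ omitted.

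The symbol $\Op$ denotes Weyl ordering. For $\sigma=\sum_m\sigma_m(\nu,\phi,p_\phi)e^{2im\lambda b}$,
\be \label{weyl}
(\Op(\sigma)\Psi)(\nu)=\sum_m\sigma_m^{\rm W}(\nu+mh/2)\,\Psi(\nu+mh),
\ee
where W is Weyl quantization in $(\phi,p_\phi)$ and $\Psi=0$ for $\nu\le0$. The term $g_1$ allows other factor orderings. For example, the soluble model \cite{acs} replaces the off-diagonal coefficient $\nu^2$ by $\nu(\nu^2-h^2/4)^{1/2}$.

We require each of $g-p_\phi^2/2$, $g_1$ and $w_j$ to be real and to be a sum of two parts. The first is a trigonometric polynomial in $b$ whose coefficients are smooth functions of $(\nu,\phi)$ for $\nu>0$, of arbitrary growth. The second is a smooth function of $z$ with compact support. The degree, the support, and the bounds on derivatives over each compact subset of $\nu>0$ are to be uniform in $j$ and in small $\eps$. Thus any smooth $W$ is allowed. The scalar potential $\mathfrak A$ of \cite{js} is smooth where the density is positive, and is included after a cutoff outside the region of interest.

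The operator $\HH$ is symmetric on the space $\mathcal D$ of functions that occupy finitely many lattice sites, are smooth with compact support in $\phi$, and are Schwartz in $q$. We take the symbols to be invariant under $\eta\to-\eta$. Then $\HH$ commutes with complex conjugation, and so has self-adjoint extensions. Choose \emph{any} of them. Positive frequency states evolve by
\be \label{evol}
\Psi(T)=\U_T(\Psi_o\otimes\psi),\qquad \U_T=\exp\big(iT|\KK|^{1/2}/\eps\big).
\ee
We will not expand the square root, and the product form is assumed only at $T=0$.

The initial state $\psi=\otimes_j\psi_j$ is the Gaussian annihilated by
\be
A_j=i\big(\bar u_j(0)\,p_j-\dot{\bar u}_j(0)\,q_j\big),\qquad u_j\dot{\bar u}_j-\bar u_j\dot u_j=i ,
\ee
with uniformly bounded data $u_j(0),\dot u_j(0)$. On a fixed band with $k_{\rm min}>0$, this includes every vacuum whose mode functions are continuous in $k$.

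\subsection{Self-consistent geometries}

Given an initial point $z$, let the background and the mode functions evolve together by
\be \label{mf}
\dot y=\partial_\eta\G_s,\qquad \dot\eta=-\partial_y\G_s,\qquad \ddot u_j+w_j(z(s))\,u_j=0,
\ee
where
\be
\G_s(z)=g(z)+\frac\eps2\sum_j w_j(z)\,|u_j(s)|^2 .
\ee
The dot is $d/ds$, and $s$ is harmonic time, related to proper time by $dt=\nu\,ds$. The last equation in (\ref{mf}) is the usual mode equation on the FLRW metric defined by $\nu(s)$. Differentiation shows that
\be \label{E}
E=-2\G_s(z(s))-\eps\sum_j|\dot u_j|^2
\ee
is conserved. It is the squared momentum density of the clock, which therefore reads $T=\sqrt E\,s$. We write $s_T=T/\sqrt E$ and call each solution a \emph{branch}.

\medskip\noindent\textbf{Proposition 1.} \emph{Let $\mathfrak A_j=0$. Define the total density and pressure by}
\be
\nu^2\rho=\tfrac12(E+p_\phi^2)+\nu^2W-g_{\rm ct}+\frac\eps2\sum_j\big(|\dot u_j|^2+w_j|u_j|^2\big),\qquad P=-\partial_\nu(\nu\rho).
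\ee
\emph{Then, however large the share of the perturbations, the Hubble rate obeys}
\be \label{fried}
H^2=\frac{8\pi G}{3}\rho\Big(1-\frac\rho\rs\Big),\qquad \frac{dH}{dt}=-4\pi G(\rho+P)\Big(1-\frac{2\rho}\rs\Big).
\ee
\emph{Suppose also that $W\ge0$, and that $g_{\rm ct}$ is zero or the zero point term $\frac\eps2\nu^{2/3}\sum_jk_j$. Then every branch with $E>0$ exists for all proper time, has $\nu^2\ge E/2\rs$, and can turn around only at $\rho=\rs$.}

\emph{Proof.} Eq.~(\ref{E}) says that $\rho=\rs\sin^2\lambda b$. Eqs.~(\ref{mf}) give $H=-(\lambda\rs/3)\sin2\lambda b$ and $db/dt=\rho+P$. These imply (\ref{fried}). The Wronskian gives $|u_j||\dot u_j|\ge1/2$, so $|\dot u_j|^2+w_j|u_j|^2\ge k_j\nu^{2/3}$. Hence $E+p_\phi^2\le2\nu^2\rho\le2\nu^2\rs$. This bounds $\nu$ below and shows that $\rho>0$. Since $H$ is bounded, $\nu$ is bounded above on bounded intervals of $t$. So are $p_\phi$ and $\phi$. The $u_j$ then obey linear equations with bounded coefficients, and nothing can blow up. $\square$

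\medskip
Our only dynamical hypothesis is that the branches of interest stay regular. Fix $T_*>0$ and a compact set $\Z$ of initial points with $\nu>0$.

\medskip\noindent $(\star)$ \emph{There are $E_0,s_0>0$ such that, for all small $\eps$ and all $z\in\Z$, we have $E\ge E_0$, and $z(s)$ stays in a fixed compact subset of $\nu>0$ for $-s_0\le s\le s_{T_*}+s_0$.}

\medskip\noindent By Gronwall's inequality, $u_j$ and $\dot u_j$ are then uniformly bounded. In the setting of Proposition 1, $(\star)$ holds whenever $E\ge E_0$ and the reading $T_*$ is reached within a bounded proper time. The interval may contain the bounce and all of inflation.

\section{Cosmological perturbations on the quantum geometry}
\label{s3}

\subsection{The main result}

We first attach a probability distribution to $\Psi_o$. Let $e_z$ be the restriction to the lattice of the wave packet
\be
e_z(y')=(\pi\eps)^{-1/2}\exp\big[i\eta\cdot(y'-y)/\eps-|y'-y|^2/2\eps\big].
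\ee
Then $(2\pi\eps)^{-2}\int dz\,|e_z\rangle\langle e_z|=1$, where $b$ runs over one period and the other variables over $\mathbb R$. Indeed, the $b$ integral gives $(\pi/\lambda)\delta_{\nu'\nu''}$, and $(\pi/\lambda)/2\pi\eps=1/h$. The remaining integrals are the usual Gaussian ones. Therefore \emph{every} unit vector $\Psi_o$ defines a probability measure, its Husimi measure
\be
d\mu(z)=(2\pi\eps)^{-2}\,|\langle e_z,\Psi_o\rangle|^2\,dz .
\ee

Next, an observer measures the power in bins of wave number. So consider finitely many operators $\mathcal P_i=\eps\sum_j\beta_{ij}q_j^2$, with bounded weights $\beta_{ij}\ge0$. For a bin of $N_i\propto V_o$ modes, the usual estimator has $\beta_{ij}=k_j^3/(2\pi^2\eps N_i)$ inside the bin. The operators $X=(\nu,\phi,\mathcal P_1,\mathcal P_2,\dots)$ commute. The branch that starts at $z$ predicts for them the values
\be
x(s)=\Big(\nu(s),\ \phi(s),\ \eps\sum_j\beta_{1j}|u_j(s)|^2,\ \dots\Big),\qquad x_T(z):=x(s_T).
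\ee
It also predicts a state $\psi_j(s)$ for each mode, namely the Gaussian with mode function $u_j(s)$.

\medskip\noindent\textbf{Theorem.} \emph{Assume $(\star)$, and fix $0<\gamma<1/2$ and $n\in\mathbb N$. There is a constant $C$ such that the following hold for all small $\eps$, all $0\le T\le T_*$, and every self-adjoint extension of $\HH$.}

\emph{(i) For every unit vector $\Psi_o$ and every Borel set $F$, the probability of finding $X\in F$ in the state (\ref{evol}) satisfies}
\be \label{main}
{\rm Prob}(X\in F)\le\mu\big\{z\in\Z:\ {\rm dist}(x_T(z),F)<\eps^\gamma\big\}+\mu(\Z^c)+C\eps^n .
\ee

\emph{(ii) Let $\Psi_o=e_z/\|e_z\|$ with $z\in\Z$. For any set $J$ of modes, let $\varrho_J$ be their reduced density matrix in $\Psi(T)$, and let $\psi_J=\otimes_{j\in J}\psi_j(s_T)$. Then}
\be \label{fid}
1-\langle\psi_J|\varrho_J|\psi_J\rangle\le C\,|J|\,\eps^{2\gamma}.
\ee

\emph{(iii) For every unit vector $\Psi_o$, the probability that $\KK\le0$ is at most $\mu(\Z^c)+C\eps^n$.}

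\medskip
Applying (i) to the complement of $F$ gives the matching lower bound. Thus, if $\mu$ is concentrated on $\Z$, the quantum theory reduces to a simple rule: \emph{draw $z$ from $\mu$, and do quantum field theory on that branch.} No moment of $\Psi_o$ enters. Part (iii) shows that it is then immaterial whether the non-positive spectrum of $\KK$ is kept, as in (\ref{evol}), or projected out.

\emph{Remark}: The inequality (\ref{main}) fails for $\gamma=1/2$. At $T=0$ all branches predict the same power in a bin. But by the central limit theorem, the measured power differs from it by more than $\sqrt\eps$ with a probability that does not tend to zero. This is cosmic variance.

\subsection{Derivation}

The strategy is to construct accurate approximate solutions that lie in $\mathcal D$, where all extensions of $\HH$ agree. We do this first for the evolution $e^{-is\HH}$ in harmonic time, and then pass to the square root. Constants are uniform in $\eps$, $j$, $z\in\Z$, and the values of $s$ allowed by $(\star)$. We write $O(\eps^\infty)$ for a quantity bounded by $C_n\eps^n$ for every $n$.

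\medskip\noindent\emph{Step 1: A frame that follows the branch.} Choose a smooth $\chi(y)$, with compact support in $\nu>0$, that equals 1 near all the points $y(s)$ allowed by $(\star)$. Multiply the coefficients of the trigonometric polynomials by a second such cutoff, equal to 1 near ${\rm supp}\,\chi$. Now let $\nu$ be continuous in (\ref{weyl}). This defines an operator $\HH'$ on Schwartz functions of $(y,q)$. Let $\RR$ denote restriction to the lattice. For small $\eps$, (\ref{weyl}) gives
\be \label{inter}
\HH\,\RR\Phi=\RR\,\HH'\Phi\qquad\text{if $\Phi$ is supported in ${\rm supp}\,\chi$.}
\ee
Apart from $p_\phi^2/2$, every symbol in $\HH'$ has the form $\int e^{i\theta\cdot z}d\omega(\theta)$, with all moments of $|\omega|$ uniformly bounded. The corresponding operator is $\int e^{i\theta\cdot\hat z}d\omega(\theta)$.

Let $U(s)$ be the propagator of $\frac12\sum_j[p_j^2+w_j(z(s))q_j^2]$. It preserves Schwartz space, and $U^\dagger q_jU=u_jA_j+\bar u_jA_j^\dagger$. Hence
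\be
U^\dagger q_j^2U=|u_j|^2+D_j,\qquad D_j=u_j^2A_j^2+\bar u_j^2A_j^{\dagger2}+2|u_j|^2A_j^\dagger A_j .
\ee
For functions $f(\xi,q)$ with $\xi\in\mathbb R^2$, define the unitary map
\be
(M_sf)(y')=\eps^{-1/2}\,e^{i[S(s)+\eta(s)\cdot(y'-y(s))]/\eps}\;U(s)\,f\Big(\frac{y'-y(s)}{\sqrt\eps}\Big),
\ee
where $\dot S=\eta\cdot\dot y-g(z(s))$ and $S(0)=0$. It satisfies $M_s^\dagger\hat zM_s=z(s)+\sqrt\eps\,\zeta$, with $\zeta=(\xi,-i\partial_\xi)$. Differentiating $M_s$ and using (\ref{mf}), one finds $(i\partial_s-\HH')M_s=M_s(i\partial_s-L)$, where
\begin{align}
L={}&\frac1\eps\Big[\G_s(z+\sqrt\eps\zeta)-\G_s(z)-\sqrt\eps\,\zeta\cdot\nabla\G_s(z)\Big]+g_1(z+\sqrt\eps\zeta)\nonumber\\
&+\frac12\sum_j\Big[w_j(z+\sqrt\eps\zeta)-w_j(z)\Big]D_j. \label{L}
\end{align}
Here $z=z(s)$, and Weyl ordering is understood. The terms of order $\eps^{-1/2}$ cancel precisely because the branch includes back reaction.

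Excitations in this frame are counted by $\N=\frac12(\zeta^2-2)+\sum_jA_j^\dagger A_j$. Let $\Pi_l$ be the finite rank projection onto $\N=l$, and set $\|f\|_r=\|(\N+1)^rf\|$. The ground state $\Omega$ of $\N$ satisfies $\RR M_0\Omega=e_z\otimes\psi$.

We need two elementary estimates. On each lattice cell, the fundamental theorem of calculus bounds the value at the site by the integrals of the function and of its derivative. Summing gives $\|\RR\Phi\|^2\le2\|\Phi\|^2+2h^2\|\partial_\nu\Phi\|^2$, whence
\be \label{sample}
\|\RR M_sf\|\le C\big(\|f\|+\sqrt\eps\,\|\partial_\xi f\|\big).
\ee
Next put $\tilde f=\chi(y(s)+\sqrt\eps\xi)f$ and $\I_sf=\RR M_s\tilde f$, so that $\I_sf\in\mathcal D$. The function $1-\chi$ and its derivatives are bounded, and they vanish unless $|\xi|\ge1/(C\sqrt\eps)$. The Leibniz rule therefore gives, for integers $r$ and $n$,
\be \label{cut}
\|\tilde f-f\|_r+\|(\partial_s\chi)f\|_r\le C\eps^n\|f\|_{2r+n}.
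\ee

\medskip\noindent\emph{Step 2: Expansion of the generator.} Fix $d\ge3$. Define $L_d$ by replacing each symbol in (\ref{L}) by its Taylor polynomial of degree less than $d$. This is exact for $p_\phi^2/2$. The Taylor remainder of $e^{i\sqrt\eps\theta\cdot\zeta}$ is an average of the operators $\eps^{d/2}e^{i\tau\sqrt\eps\theta\cdot\zeta}(i\theta\cdot\zeta)^d/d!$ over $0\le\tau\le1$. The exponential is unitary, and it shifts $-i\partial_\xi$ by at most $|\theta|$. Integrate over $\theta$, use (\ref{sample}), and sum over the $N\le C/\eps$ modes. The result is
\be \label{rem}
\|\RR M_s(L-L_d)f\|\le C\eps^{d/2-1}\|f\|_{d+2}.
\ee

Call an operator \emph{collective} if it has the form $B=\sqrt\eps\sum_j(c_jA_j^2+c_j'A_j^{\dagger2}+c_j''A_j^\dagger A_j)$ with bounded coefficients. For $f$ and $f'$ with $l$ and $l-2$ excitations, the Cauchy-Schwarz inequality gives
\be
\sum_j|\langle A_j^\dagger f',A_jf\rangle|\le\sqrt{(N+l)\,l}\;\|f'\|\,\|f\| .
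\ee
This controls the first sum in $B$ and, by taking adjoints, the second. The third is bounded by $C\sqrt\eps\,l$. Hence
\be \label{coll}
\|B\Pi_l\|\le C\sqrt{(l+1)(1+\eps l)},\qquad \|Bf\|_r\le C\|f\|_{r+1}.
\ee

Now $L_d$ is a finite sum, with bounded coefficients, of terms
\be
\eps^{|\alpha|/2-1}\zeta^\alpha\ \ (|\alpha|\ge2),\qquad \eps^{|\alpha|/2}\zeta^\alpha,\qquad \eps^{(|\alpha|-1)/2}\zeta^\alpha B_\alpha\ \ (|\alpha|\ge1),
\ee
where $|\alpha|<d$ and $B_\alpha$ is collective. Also $\|\zeta^\alpha\Pi_l\|\le C(l+1)^{|\alpha|/2}$. So $L_d$ is symmetric, changes $\N$ by at most $d+1$, and satisfies
\be \label{Ld}
\|L_df\|_r\le C\|f\|_{r+d},\qquad \|L_d\Pi_l\|\le C(l+1)\quad\text{for } l\le1/\eps .
\ee

\medskip\noindent\emph{Step 3: Evolution in harmonic time.}

\medskip\noindent\textbf{Lemma 1.} \emph{For each $d\ge3$ there is a function $f(s)$ with $\|f(s)\|_r\le C_r$ for all $r$, with $\|A_jf(s)\|\le C\sqrt\eps$, and with}
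\be \label{approx}
\|e^{-is\HH}(e_z\otimes\psi)-\I_sf(s)\|\le C\eps^{d/2-1}.
\ee

\emph{Proof.} Let $\Pi=\sum_{l\le1/\eps}\Pi_l$. Solve the finite dimensional equation $i\dot f=\Pi L_d\Pi f$ with $f(0)=\Omega$. By (\ref{Ld}),
\be
\Big|\frac{d}{ds}\|f\|_r^2\Big|\le C\!\!\sum_{|l-l'|\le d+1}\!\!\big|(l+1)^{2r}-(l'+1)^{2r}\big|\,(l+1)\,\|\Pi_lf\|\,\|\Pi_{l'}f\|\le C\|f\|_r^2 .
\ee
So all the norms of $f$, and hence of $\dot f$, are bounded. Write $i\dot f=L_df-f_{\rm out}$, with $f_{\rm out}=(1-\Pi)L_df$. Since $\N>1/\eps$ on the range of $1-\Pi$, we have $\|f_{\rm out}\|_r\le\eps^n\|L_df\|_{r+n}$. Thus $f_{\rm out}=O(\eps^\infty)$ in every norm.

Next,
\be
i\partial_s(A_jf)=L_dA_jf+[A_j,L_d]f-A_jf_{\rm out}.
\ee
Only the $j$th summand of each $B_\alpha$ contributes to the commutator, and it carries a factor $\sqrt\eps$. So the last two terms have norm at most $C\sqrt\eps$. As $L_d$ is symmetric and $A_j\Omega=0$, we get $\|A_jf\|\le C\sqrt\eps$.

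Finally, (\ref{inter}) gives
\be
(i\partial_s-\HH)\,\I_sf=\RR M_s\big[(i\partial_s-L_d)(\tilde f-f)-f_{\rm out}-(L-L_d)\tilde f\,\big].
\ee
By (\ref{sample}), (\ref{cut}) and (\ref{rem}), the right side has norm at most $C\eps^{d/2-1}$. Also $\I_0\Omega=e_z\otimes\psi+O(\eps^\infty)$. Since $\I_sf\in\mathcal D$, Duhamel's formula applies for every self-adjoint extension, and it gives (\ref{approx}). $\square$

\medskip\noindent\emph{Step 4: The square root.} Set $\kappa=(1/2-\gamma)/4$ and $\delta=\eps^{1/2-\kappa}$. The next lemma says that a sharp reading of the clock is a superposition of nearby harmonic times.

\medskip\noindent\textbf{Lemma 2.} \emph{The component of $e_z\otimes\psi$ with $|\KK-E|\ge\delta$ is $O(\eps^\infty)$. Moreover}
\be \label{sup}
\U_T(e_z\otimes\psi)=\int d\varpi(s)\,e^{-is\HH}(e_z\otimes\psi)+O(\eps^\infty),
\ee
\emph{where $\varpi$ is a complex measure of total variation at most $C\eps^{-2\kappa}$, supported in $|s-s_T|\le2\eps^{\gamma+2\kappa}$.}

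\emph{Proof.} By (\ref{E}), at $s=0$ the operator $M_0^\dagger(-2\eps\HH'-E)M_0$ equals
\be
-2\big[\G_0(z+\sqrt\eps\zeta)-\G_0(z)\big]-2\eps g_1(z+\sqrt\eps\zeta)-\eps\sum_j\big[p_j^2-|\dot u_j|^2+w_j(z+\sqrt\eps\zeta)D_j\big].
\ee
Here $p_j^2-|\dot u_j|^2$ is $D_j$ with $u_j$ replaced by $\dot u_j$. By (\ref{coll}), the Taylor polynomial of this expression is $\sqrt\eps\,Y$, where $\|Yf\|_r\le C\|f\|_{r+d}$. The remainder is estimated as in (\ref{rem}). So for any $f$ whose norms are all bounded,
\be
(\KK-E)\,\I_0f=\sqrt\eps\,\I_0Yf+O(\eps^{d/2}).
\ee
Let $Q$ be the spectral projection onto $|\KK-E|\ge\delta$. Then
\be
\|Q\I_0f\|\le\delta^{-1}\|Q(\KK-E)\I_0f\|\le\eps^\kappa\|Q\I_0Yf\|+C\eps^{(d-1)/2}.
\ee
Iterating $n$ times from $f=\Omega$ gives $\|Q\I_0\Omega\|\le C(\eps^{n\kappa}+\eps^{(d-1)/2})$. Since $n$ and $d$ are arbitrary, the first claim follows.

We may therefore insert a factor $\vartheta((\KK-E)/\delta)$ on the left of (\ref{sup}), where $\vartheta$ is smooth, equals 1 on $[-1,1]$, and is supported in $[-2,2]$. For $|v|\le2$ write
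\be
\sqrt{E+\delta v}=\sqrt E+\frac{\delta v}{2\sqrt E}+\delta^2R_2(v).
\ee
Because $E\ge E_0$, all derivatives of $R_2$ are uniformly bounded. Put $m(v)=\vartheta(v)\exp[i\eps^{-2\kappa}TR_2(v)]$. Its $n$th derivative is $O(\eps^{-2\kappa n})$, so
\be
m(v)=\int d\tau\,\hat m(\tau)e^{i\tau v},\qquad |\hat m(\tau)|\le C_n(1+\eps^{2\kappa}|\tau|)^{-n}.
\ee
Since $\KK=-2\eps\HH$, the spectral theorem gives
\be
\U_T\,\vartheta\Big(\frac{\KK-E}{\delta}\Big)=e^{iT\sqrt E/2\eps}\int d\tau\,\hat m(\tau)\,e^{-i\tau E/\delta}\,e^{-i(s_T+2\eps\tau/\delta)\HH}.
\ee
Now $\int|\hat m|\le C\eps^{-2\kappa}$, and the region $|\tau|>\eps^{-3\kappa}$ contributes $O(\eps^\infty)$. On the remaining region $|2\eps\tau/\delta|\le2\eps^{1/2-2\kappa}=2\eps^{\gamma+2\kappa}$. $\square$

\medskip\noindent\emph{Step 5: Proof of the Theorem.} Each component of $M_s^\dagger(X-x(s))M_s$ is $\sqrt\eps$ times either a component of $\xi$ or a collective operator. Also $X$ commutes with $\RR$. Lemma 1, (\ref{sample}) and (\ref{coll}) therefore give
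\be
\|(X_i-x_i(s))^n\,\I_sf(s)\|\le C\eps^{n/2}\qquad\text{for every } n.
\ee
By Chebyshev's inequality, the component of $\I_sf$ with $|X-x(s)|\ge\eps^\gamma/2$ is $O(\eps^\infty)$. On the support of $\varpi$ we have $|x(s)-x_T(z)|\le C\eps^{\gamma+2\kappa}<\eps^\gamma/2$. Combine (\ref{approx}) with (\ref{sup}), and recall that $d$ is arbitrary. We obtain, uniformly on $\Z$,
\be \label{conc}
\big\|\mathbf 1\big(|X-x_T(z)|\ge\eps^\gamma\big)\;\U_T(e_z\otimes\psi)\big\|=O(\eps^\infty).
\ee

Now let $\Psi_o$ be arbitrary. For a set $\Sigma$ in phase space, put $\Lambda_\Sigma=(2\pi\eps)^{-2}\int_\Sigma dz\,|e_z\rangle\langle e_z|$. Since $0\le\Lambda_\Sigma\le1$, we have $\|\Lambda_\Sigma\Psi_o\|^2\le\mu(\Sigma)$. Choose
\be
\Sigma=\{z\in\Z:\ {\rm dist}(x_T(z),F)\ge\eps^\gamma\},
\ee
and split $\Psi_o=\Lambda_\Sigma\Psi_o+\Lambda_{\Sigma^c}\Psi_o$. The first term is a superposition of packets $e_z$ with $z\in\Sigma$, of total weight at most $C\eps^{-2}$. By (\ref{conc}), it contributes $O(\eps^\infty)$ to $\mathbf 1(X\in F)\Psi(T)$. The second term contributes a vector of norm at most $\mu(\Sigma^c)^{1/2}$. Squaring proves (i). The same splitting with $\Sigma=\Z$, together with the first claim of Lemma 2, proves (iii).

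For (ii), let $Q_j(s)=1-|\psi_j(s)\rangle\langle\psi_j(s)|$. Then $Q_j(s)\I_s=\I_sQ_j(0)$ and $Q_j(0)\le A_j^\dagger A_j$. So (\ref{sample}) and Lemma 1 give $\|Q_j(s)\I_sf\|\le C\sqrt\eps$. Since $\|\partial_s\psi_j\|\le C$, we also have $\|Q_j(s)-Q_j(s_T)\|\le C|s-s_T|$. Then (\ref{sup}) and (\ref{approx}) yield
\be
\|Q_j(s_T)\,\U_T(e_z\otimes\psi)\|\le C\eps^{-2\kappa}\big(\sqrt\eps+\eps^{\gamma+2\kappa}\big)\le C\eps^\gamma .
\ee
The projections $Q_j$ commute, so $1-\prod_{j\in J}(1-Q_j)\le\sum_{j\in J}Q_j$. Finally $\|e_z\|\to1$, because $h\ll\sqrt\eps$. This proves (\ref{fid}). $\square$

\subsection{When a single metric suffices}

Suppose first that $\Psi_o$ is a wave packet. By (\ref{fid}), any set of modes with $|J|\ll V_o^{2\gamma}$ is then nearly in the pure state predicted by quantum field theory on one metric, that of the branch. If in addition $\eps N\to0$ and $g_{\rm ct}=0$, the sum in $\G_s$ is $O(\eps N)$. By Gronwall's inequality, $z(s)$ and $u_j(s)$ are then within $O(\eps N)$ of the usual effective trajectory and of the mode functions on it. This is the calculation performed in LQC phenomenology. We have derived it without using (\ref{dressed}), so it stands whichever way the question of the finiteness of (\ref{dressed}) is settled.

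The situation is different for widely spread states. Take all tensor modes in a fixed band, in the setting of Proposition 1, with initial data and weights that are continuous in $k$. As $\eps\to0$, the sums $\eps\sum_j$ become integrals, and $x_T$ converges uniformly on $\Z$ to a continuous function $x_T^0$. Indeed, the solutions of (\ref{mf}) are equicontinuous in $(s,k,z)$, and every limit solves the integral version of (\ref{mf}), whose solution is unique by Gronwall's inequality. Suppose that $\mu$ converges weakly to $\mu_0$ and that $\mu(\Z^c)\to0$. Applying (\ref{main}) to closed sets shows that the distribution of $X$ converges weakly to that of $x_T^0(z)$, with $z$ drawn from $\mu_0$.

\medskip\noindent\textbf{Proposition 2.} \emph{Suppose the limiting distribution of some $\mathcal P_i$ is not a point mass. Then it cannot be obtained by evolving $\psi$ on a single FLRW metric, even one that depends on $\Psi_o$, $\eps$ and $k$. This case occurs already for a superposition of two wave packets.}

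\emph{Proof.} On any one metric, the $q_j$ are independent centered Gaussian variables. So $\mathcal P_i$ is a sum of independent gamma variables, and its distribution is infinitely divisible. Weak limits of infinitely divisible distributions are infinitely divisible, and such a distribution has unbounded support unless it is a point mass \cite{sato}. But the true limit has bounded support, because $x_T^0$ is continuous and $\Z$ is compact.

For the example, take points $z_1,z_2$ with $\nu_1\ne\nu_2$, and adjust $b$ so that they have the same limiting $E>0$. The normalized sum $e_{z_1}+e_{z_2}$ has $\mu_0=\frac12(\delta_{z_1}+\delta_{z_2})$. At $s=0$, the two predicted powers and their first derivatives agree. Their second derivatives are
\be
2\eps\sum_j\beta_{ij}\big(|\dot u_j|^2-k_j^2\nu^{4/3}|u_j|^2\big),
\ee
and these have different limits for $\nu=\nu_1$ and $\nu=\nu_2$. So for small $T>0$ the limiting distribution has two distinct atoms. $\square$

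\medskip
This excludes (\ref{dressed}) for such states, and also every regularization of it.

\emph{Remark}: In \cite{aa} the dressed metric is compared to the refractive index of a medium. The analogy also explains its limitation. If the medium is in a superposition of two densities, a light beam is refracted through one of two angles, and no average index describes the outcome.

\subsection{Summary}

The replacement of the quantum geometry by a dressed metric required a product state at all times, negligible back reaction, and finite moments. The Theorem requires none of these. It gives the full probability distribution of the binned spectrum for every initial geometry, with an error bound. A single metric emerges for wave packets, and it is then the self-consistent one of (\ref{mf}). In general one has an ensemble of such metrics.

\section{Discussion and Outlook}
\label{s4}

The imprint of the bounce on the CMB arises because the curvature radius stays finite, so that long wavelength modes can exceed it in the Planck regime. Our results show that this mechanism does not depend on the test field approximation or on a sharply peaked geometry. In the setting of Proposition 1, a branch bounces at $\rho=\rs$ however widely $\Psi_o$ is spread. By (\ref{fried}), its scalar curvature there is $24\pi G(\rs+P)$. Back reaction changes the pressure in this expression. A spread in $\Psi_o$ turns the scale factor at the bounce, and with it the angular scale of the imprint, into a random variable. In the large cell limit, the lower bounce densities found from expectation values in widely spread states \cite{aa} are not realized on any branch.

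The proof used only the general form of the symbols in (\ref{H}). It therefore applies to other regularizations of the constraint that are trigonometric polynomials in $b$. It also shows that the self-adjoint extension and the ordering term $g_1$ have no effect on the limiting predictions.

The limitations should be stated equally clearly. First, we worked with the constraint truncated at second order in the perturbations. The Theorem solves this model for strong back reaction, but it does not show that higher order terms are then negligible in full loop quantum gravity. Second, the comoving ultraviolet cutoff is held fixed as $V_o\to\infty$. Removing it requires a renormalization of the coupled system, which we have not carried out. Third, when an inflaton is present we use a separate clock. Its energy may be chosen as small as one wishes, but it is held fixed in the limit. Fourth, the constants grow with the length of the evolution and have not been evaluated. So the result concerns the removal of the infrared regulator, and says nothing about a compact universe of Planck size. Finally, we have not selected the initial state or made a new fit to the data.

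The last issue now takes a definite form. Within this truncation, a theory of initial conditions needs to supply only the mode data and the measure $\mu$. Eqs.~(\ref{mf}) and (\ref{main}) then determine the probability of each observed spectrum.

\end{document}
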